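\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathit{OPT}}

\title{Minimum Dominating Set in Bounded Arboricity Graphs:\\ One Pass, No Parameters, and a Double Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Morgan, Solomon and Wein~\cite{MSW21} that minimum dominating set has a linear time $O(\alpha)$-approximation in graphs of arboricity $\alpha$.

The algorithm visits the vertices once, in any order. A vertex that is still undominated gives one vote to each member of its closed neighborhood, and adds the member with the most votes to the solution. Bounding one sum from both sides shows that this is a $(4\alpha+1)$-approximation. The algorithm does not use $\alpha$, and it stores just one counter and one bit per vertex.

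As a supplement, we use the same sparsity estimate to reprove the distributed results of~\cite{MSW21} in a stronger form: a deterministic $(4\alpha+2)$-approximation in $O(\log\Delta)$ rounds of the $\mathsf{CONGEST}$ model, where $\Delta$ is the maximum degree, with no knowledge of $\alpha$, $\Delta$ or $n$.
\end{abstract}

\section{Introduction}

\subsection{Background}

A set $D$ of vertices \emph{dominates} its members and their neighbors. The minimum dominating set (MDS) problem asks for a smallest set that dominates the whole graph. On general $n$-vertex graphs the greedy algorithm has approximation factor about $\ln n$~\cite{Joh74}, and improving the leading constant is NP-hard~\cite{DS14}.

\paragraph{Graphs of bounded arboricity}
One can do much better when every part of the graph is sparse.

\begin{definition}\label{def:arb}
A graph $G=(V,E)$ has \emph{arboricity} at most $\alpha$ if each nonempty set $S\subseteq V$ spans at most $\alpha(|S|-1)$ edges.
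\end{definition}

Planar graphs and graphs of bounded degree are examples with $\alpha=O(1)$.

\subsection{Earlier approximations for graphs of arboricity $\alpha$}

\paragraph{Centralized setting}
Lenzen and Wattenhofer~\cite{LW10} and Jones et al.~\cite{JLR13} obtained the factor $O(\alpha^2)$. Bansal and Umboh~\cite{BU17} reached $3\alpha$ by LP rounding, and showed that a linear dependence on $\alpha$ is necessary unless $\mathsf{P}=\mathsf{NP}$. The main theorem of Morgan, Solomon and Wein~\cite[Theorem~1.1]{MSW21} is that the factor $O(\alpha)$ can be had in linear time. Their algorithm is combinatorial and gives $8\alpha$ when $\alpha$ is known. Otherwise it first estimates $\alpha$ using~\cite{AMZ97}.

Two later primal-dual algorithms have better constants and allow vertex costs. Sun~\cite{Sun21} obtains $\alpha+1$ by adding a reverse-delete stage. Dory, Ghaffari and Ilchi~\cite{DGI22} obtain $(2\alpha+1)(1+\varepsilon)$ by raising a fractional packing in $O(\varepsilon^{-1}\log\Delta)$ sweeps over the graph. These sweeps can be carried out by the linear time water-filling subroutine of~\cite{BHN19}; see Bukov and Solomon~\cite[Section~2]{BS26}. This gives a second proof of the linear time theorem. It and the original are the simplest earlier proofs that we know.

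\paragraph{Distributed setting}
Morgan, Solomon and Wein also gave a randomized $O(\alpha)$-approximation in $O(\alpha\log n)$ rounds of the $\mathsf{CONGEST}$ model, provided that one of $\alpha$ and $n$ is known. The algorithm of~\cite{DGI22} is deterministic. It takes $O(\log\Delta)$ rounds if $\alpha$ is known, and $O(\log n)$ rounds if only $n$ is known. For unknown $\alpha$ and known $\Delta$, Alipour and Farokhnejad~\cite{AF26} obtain the factor $O(\alpha\log\Delta/\log\log\Delta)$ in $O(\log\Delta/\log\log\Delta)$ rounds.

\paragraph{A question}
Both linear time algorithms above are steered by a threshold that depends on $\alpha$, and both need bookkeeping to find the next vertex to act on. Is there an $O(\alpha)$-approximation that has no threshold and takes the vertices as they come?

\subsection{Our Contributions}

\subsubsection*{Centralized Setting}

There is such an algorithm, and it gives a short proof of the main theorem of~\cite{MSW21}.\footnote{The time bound is written as $O(m)$ in~\cite{MSW21}. The two forms agree when there are no isolated vertices, since then $n\le 2m$. Isolated vertices lie in every dominating set and only have to be listed.}

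\begin{restatable}{theorem}{thmmain}\label{thm:main}
A deterministic algorithm finds a $(4\alpha+1)$-approximate MDS in $O(n+m)$ time in every graph with $n$ vertices, $m$ edges and arboricity at most $\alpha$. The algorithm is not given $\alpha$.
\end{restatable}

The proof uses only Definition~\ref{def:arb} and the Cauchy--Schwarz inequality. The constant is better than that of~\cite{MSW21}, though not as good as those of~\cite{BU17,Sun21,DGI22}.

\subsubsection*{Distributed Setting}

The next result implies the other two theorems in the introduction of~\cite{MSW21} (Theorems~1.2 and~1.3 there). It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{restatable}{theorem}{thmdist}\label{thm:dist}
A deterministic $\mathsf{CONGEST}$ algorithm finds a $(4\alpha+2)$-approximate MDS in $O(\log(\Delta+2))$ rounds in every graph with maximum degree $\Delta$ and arboricity at most $\alpha$. The vertices need not know $\alpha$, $\Delta$ or $n$.
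\end{restatable}

For unknown $\alpha$, an $O(\alpha)$-approximation with a round bound independent of $n$ was left open in~\cite[Remark~4.5]{DGI22}. We are not aware of an earlier solution.

\subsection{Technical overview}

\paragraph{Centralized algorithm}
The idea of counting votes is due to Morgan, Solomon and Wein, and so is the idea of assigning each voter to a \emph{witness} in an optimal solution. In their algorithm a voter enters $D$ itself, and a vertex is elected to $D$ when it has $2\alpha$ votes. To limit the number of elected vertices, they let each voter cast at most $2\alpha$ votes. Most of their proof serves this restriction. The vertices are split into classes by their current degrees, a voter of low degree is shown to exist, the moves between classes are constrained, the votes withheld from a witness are charged separately, and a data structure keeps the classes up to date.

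We make two changes. First, a voter votes for its \emph{whole} closed neighborhood, however large. This is harmless because we need an upper bound only on the votes received by elected vertices. Those votes stay inside the subgraph induced by the voters and the elected vertices, which is sparse. The degree classes and everything that supports them can therefore go.

Second, each voter elects exactly one vertex, the current leader in its closed neighborhood. This removes the threshold, and it makes the number of voters equal to $|D|$. By sparsity, the average election is then won with $O(\alpha)$ votes. But the $j$th voter of any witness sees a vertex with at least $j$ votes, namely that witness. So the average witness has only $O(\alpha)$ voters, which is the theorem.

In comparison with the route through~\cite{DGI22}, there is no fractional packing to keep feasible, no orientation of the edges, no second stage for leftover vertices, and no subroutine for water-filling or for estimating $\alpha$.

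\paragraph{Distributed algorithm}
Here we do use a fractional packing, as in~\cite{DGI22}. They stop raising it at a level determined by $\alpha$ and take all tight vertices. We raise it to the end and let each vertex choose a single tight vertex. Choosing a single candidate is a device of~\cite{LW10}, also used in~\cite{AF26} to cope with unknown $\alpha$. Finding candidates by comparing rounded values within two hops comes from~\cite{JRS02,LW10}. The key property, Claim~\ref{claim:choice}, is an approximate form of the bottleneck condition for max-min fair rates~\cite{BG92}.

\subsection{Organization}

Section~\ref{sec:pre} contains the notation and the sparsity estimate. Section~\ref{sec:central} proves Theorem~\ref{thm:main}, and Section~\ref{sec:dist} proves Theorem~\ref{thm:dist}.

\section{Preliminaries}\label{sec:pre}

Throughout, $G=(V,E)$ is a nonempty simple undirected graph of arboricity at most $\alpha$, and $\OPT$ is a minimum dominating set of $G$. The closed neighborhood $N[v]$ consists of $v$ and its neighbors. Arboricity enters the proofs only through the following standard count, variants of which appear in~\cite{BU17,DGI22,AF26}.

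\begin{claim}\label{claim:pairs}
If $X,Y\subseteq V$ and $|X|\le|Y|$, then $\sum_{x\in X}|N[x]\cap Y|\le(2\alpha+1)|Y|$.
\end{claim}

\begin{proof}
The sum counts the pairs $(x,y)\in X\times Y$ whose entries are equal or adjacent. At most $|Y|$ pairs have equal entries. An edge yields a pair only if it lies inside $X\cup Y$, and a second pair only if it lies inside $X\cap Y$. So the number of adjacent pairs is at most $\alpha|X\cup Y|+\alpha|X\cap Y|=\alpha(|X|+|Y|)\le2\alpha|Y|$.
\end{proof}

\section{Linear time $(4\alpha+1)$-approximation in one pass}\label{sec:central}

This section proves the main theorem, restated here.

\thmmain*

\subsection{Algorithm}

Algorithm~\ref{alg:main} keeps the solution $D$ and, for each vertex $v$, the number $c_v$ of votes that $v$ has received. The order of the vertices and the breaking of ties are arbitrary.

\begin{algorithm}[H]
\caption{One-pass $(4\alpha+1)$-approximation for MDS}\label{alg:main}
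\begin{algorithmic}[1]
\State $D\gets\emptyset$, and $c_v\gets0$ for all $v\in V$
\ForAll{$w\in V$}
  \If{$N[w]\cap D=\emptyset$}\label{line:test}
    \State $c_v\gets c_v+1$ for all $v\in N[w]$\label{line:vote}
    \State Add to $D$ one vertex $v\in N[w]$ with the largest $c_v$\label{line:elect}
  \EndIf
\EndFor
\State Return $D$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

Each vertex is dominated by the end of its own turn, so the output is a dominating set.

\subsubsection{Approximation ratio analysis}

Let $A$ be the set of \emph{voters}, the vertices that pass the test on line~\ref{line:test}. Each voter $w$ \emph{elects} one vertex on line~\ref{line:elect}. Let $s(w)$ be the counter of that vertex at that moment. By the test, the elected vertex was not yet in $D$. Hence election is a bijection from $A$ to the output $D$, and $|A|=|D|$. We bound
\[
S=\sum_{w\in A}s(w)
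\]
from both sides.

\begin{claim}\label{claim:upper}
$S\le(2\alpha+1)|A|$.
\end{claim}

\begin{proof}
The counter of a vertex $v$ never exceeds $|N[v]\cap A|$. Each vertex of $D$ is elected once, so $S\le\sum_{v\in D}|N[v]\cap A|$. Apply Claim~\ref{claim:pairs} with $X=D$ and $Y=A$.
\end{proof}

\begin{claim}\label{claim:lower}
$S\ge\frac12\bigl(|A|^2/|\OPT|+|A|\bigr)$.
\end{claim}

\begin{proof}
Assign each voter to one vertex of $\OPT$ that dominates it, and let $a_u$ be the number of voters assigned to $u$. Let $w$ be the $j$th of these $a_u$ voters in order of time. Once $w$ has voted we have $c_u\ge j$. Since $u\in N[w]$ and $w$ elects a vertex with the largest counter, $s(w)\ge j$. Therefore
\[
S\;\ge\;\sum_{u\in\OPT}(1+2+\dots+a_u)\;=\;\frac12\sum_{u\in\OPT}(a_u^2+a_u)\;\ge\;\frac12\left(\frac{|A|^2}{|\OPT|}+|A|\right),
\]
by Cauchy--Schwarz and $\sum_u a_u=|A|$.
\end{proof}

Comparing the two claims and dividing by $|A|/2>0$ gives $|A|/|\OPT|+1\le4\alpha+2$. Thus $|D|=|A|\le(4\alpha+1)|\OPT|$.

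\subsubsection{Running time analysis}

Store the counters and the indicator of $D$ in arrays. In the turn of $w$, each of lines~\ref{line:test}--\ref{line:elect} scans $N[w]$ at most once. The total time is $O(\sum_w|N[w]|)=O(n+m)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Distributed $(4\alpha+2)$-approximation with unknown arboricity}\label{sec:dist}

We turn to the supplementary result.

\thmdist*

In the $\mathsf{CONGEST}$ model the vertices are processors that know their incident edges. In each synchronous round they may send $O(\log n)$ bits along each edge. At the end each vertex must know whether it is in $D$.

\subsection{Algorithm}

Each vertex $v$ has a \emph{weight} $x_v$, and eventually chooses one vertex to dominate it. Let $W$ be the set of vertices that have not yet chosen. Weights outside $W$ never change. A vertex $u$ is \emph{live} in a phase if $N[u]\cap W\ne\emptyset$ when the phase begins. Its \emph{level} $\lambda_u$ is then the largest number in $\{1,\frac12,\frac14,\dots\}$ that satisfies
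\begin{equation}\label{eq:level}
\sum_{v\in N[u]\setminus W}x_v\;+\;\lambda_u\,|N[u]\cap W|\;\le\;1 .
\end{equation}
A phase is one iteration of the loop in Algorithm~\ref{alg:dist}. All vertices execute each line simultaneously.

\begin{algorithm}[H]
\caption{Distributed $(4\alpha+2)$-approximation for MDS}\label{alg:dist}
\begin{algorithmic}[1]
\State $D\gets\emptyset$, $W\gets V$
\While{$W\ne\emptyset$}
  \State Each live $u$ computes $\lambda_u$
  \State Each $v\in W$ sets $x_v\gets\min_{u\in N[v]}\lambda_u$\label{line:weight}
  \State Each live $u$ declares itself \emph{tight} if $x_v=\lambda_u$ for all $v\in N[u]\cap W$
  \State Each $v\in W$ with a tight vertex in $N[v]$ chooses one, adds it to $D$, and leaves $W$
\EndWhile
\end{algorithmic}
\end{algorithm}

After each line of the loop, the vertices report the outcome to their neighbors. A vertex halts when it is no longer live, so the loop condition needs no global test.

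\subsection{Analysis}

A vertex leaves $W$ only when it is dominated, so $D$ is a dominating set at termination.

\begin{claim}\label{claim:level}
While $u$ is live, $\lambda_u$ exists, exceeds $\frac1{2(\Delta+1)}$, and never decreases. After line~\ref{line:weight} of any phase in which $u$ is live, the weights in $N[u]$ are each at most $\lambda_u$ and sum to at most $1$.
\end{claim}

\begin{proof}
In the first phase \eqref{eq:level} reads $\lambda_u|N[u]|\le1$, which gives existence and the lower bound. Line~\ref{line:weight} gives every $v\in N[u]\cap W$ a weight $x_v\le\lambda_u$. So the departure of $v$ from $W$ does not increase the left side of \eqref{eq:level}, and the old level still satisfies \eqref{eq:level} in the next phase. Hence the level exists and does not decrease. It follows that weights fixed in earlier phases are also at most $\lambda_u$. Finally, the sum of the weights is at most the left side of \eqref{eq:level}.
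\end{proof}

\subsubsection{Number of rounds}

A live vertex whose level is the smallest in the graph is tight. A tight vertex $u$ is never live again, because all of $N[u]\cap W$ leaves $W$. By Claim~\ref{claim:level}, the smallest level of a live vertex therefore at least doubles from each phase to the next. Levels lie in $(\frac1{2(\Delta+1)},1]$, so there are at most $\log_2(\Delta+1)+2$ phases. Each takes four rounds, and each message holds the exponent of a level or $O(1)$ bits.

\subsubsection{Approximation ratio analysis}

From now on $x$ denotes the final weights. The weights in $N[u]$ do not change after the last phase in which $u$ is live, so they sum to at most $1$ by Claim~\ref{claim:level}. Since $\OPT$ dominates $V$,
\begin{equation}\label{eq:packing}
\sum_{z\in V}x_z\;\le\;\sum_{u\in\OPT}\sum_{z\in N[u]}x_z\;\le\;|\OPT| .
\end{equation}

\begin{claim}\label{claim:choice}
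If $v$ chooses $u$, then $x_v=\max_{z\in N[u]}x_z$ and $\sum_{z\in N[u]}x_z>\frac12$.
\end{claim}

\begin{proof}
In the phase of the choice $u$ is tight, so the weights in $N[u]$ are final and $x_v=\lambda_u$. Claim~\ref{claim:level} gives the first assertion. By tightness, the sum equals the left side of \eqref{eq:level}. If it were at most $\frac12$, then $2\lambda_u$ would be at most $1$ and would also satisfy \eqref{eq:level}, contrary to the definition of $\lambda_u$.
\end{proof}

For $t\in[0,1]$ let $A_t=\{z\in V:x_z>t\}$ and $D_t=\{u\in D:N[u]\cap A_t\ne\emptyset\}$. By Claim~\ref{claim:choice}, each vertex of $D_t$ was chosen by a vertex of $A_t$. No vertex chooses twice, so $|D_t|\le|A_t|$. Claims~\ref{claim:choice} and~\ref{claim:pairs} now give
\[
\frac{|D|}2\;\le\;\sum_{u\in D}\sum_{z\in N[u]}x_z
\;=\;\int_0^1\sum_{u\in D_t}|N[u]\cap A_t|\,dt
\;\le\;(2\alpha+1)\int_0^1|A_t|\,dt
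\;=\;(2\alpha+1)\sum_{z\in V}x_z .
\]
By \eqref{eq:packing} we obtain $|D|\le(4\alpha+2)|\OPT|$, which completes the proof of Theorem~\ref{thm:dist}.\qed

\begin{thebibliography}{MSW21}

\bibitem[AF26]{AF26}
S.~Alipour and E.~Farokhnejad.
Distributed dominating set with optimal rounds and message size in bounded arboricity graphs.
arXiv:2606.15411, 2026.

\bibitem[AMZ97]{AMZ97}
S.~R. Arikati, A.~Maheshwari, and C.~D. Zaroliagis.
Efficient computation of implicit representations of sparse graphs.
\emph{Discrete Applied Mathematics}, 78:1--16, 1997.

\bibitem[BG92]{BG92}
D.~Bertsekas and R.~Gallager.
\emph{Data Networks}. Prentice Hall, second edition, 1992.

\bibitem[BHN19]{BHN19}
S.~Bhattacharya, M.~Henzinger, and D.~Nanongkai.
A new deterministic algorithm for dynamic set cover.
In \emph{FOCS}, 2019.

\bibitem[BS26]{BS26}
A.~Bukov and S.~Solomon.
Dynamic dominating set in uniformly sparse graphs.
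In \emph{ESA}, 2026. arXiv:2607.24514.

\bibitem[BU17]{BU17}
N.~Bansal and S.~W. Umboh.
Tight approximation bounds for dominating set on graphs of bounded arboricity.
\emph{Information Processing Letters}, 122:21--24, 2017.

\bibitem[DGI22]{DGI22}
M.~Dory, M.~Ghaffari, and S.~Ilchi.
Near-optimal distributed dominating set in bounded arboricity graphs.
In \emph{PODC}, 2022. Numbering as in arXiv:2206.05174.

\bibitem[DS14]{DS14}
I.~Dinur and D.~Steurer.
Analytical approach to parallel repetition.
In \emph{STOC}, 2014.

\bibitem[JLR+13]{JLR13}
M.~Jones, D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and O.~Such\'y.
Parameterized complexity of directed Steiner tree on sparse graphs.
In \emph{ESA}, 2013.

\bibitem[Joh74]{Joh74}
D.~S. Johnson.
Approximation algorithms for combinatorial problems.
\emph{Journal of Computer and System Sciences}, 9:256--278, 1974.

\bibitem[JRS02]{JRS02}
L.~Jia, R.~Rajaraman, and T.~Suel.
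An efficient distributed algorithm for constructing small dominating sets.
\emph{Distributed Computing}, 15:193--205, 2002.

\bibitem[LW10]{LW10}
C.~Lenzen and R.~Wattenhofer.
Minimum dominating set approximation in graphs of bounded arboricity.
In \emph{DISC}, 2010.

\bibitem[MSW21]{MSW21}
A.~Morgan, S.~Solomon, and N.~Wein.
Algorithms for the minimum dominating set problem in bounded arboricity graphs: Simpler, faster, and combinatorial.
In \emph{DISC}, 2021. Numbering as in arXiv:2102.10077.

\bibitem[Sun21]{Sun21}
H.~Sun.
An improved approximation bound for minimum weight dominating set on graphs of bounded arboricity.
In \emph{WAOA}, pages 39--47, 2021.

\end{thebibliography}
\end{document}
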